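\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
\Large{A short proof of Akhtari's theorem on $aX^{4}-bY^{2}=1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Abstract.
We give a short proof of Akhtari's theorem that, for positive integers $a$ and
$b$, the equation $aX^4-bY^2=1$ has no more than two solutions in positive
integers. A suitable pair of solutions determines a point on a conic, which we
compare directly with Pad\'e approximants. No Thue equation is needed, and the
nonvanishing step comes down to a sign. Earlier results on quartic equations
are used only for an explicit finite list of small equations.

\section{Introduction}

The study of the Diophantine equation
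\begin{equation}\label{eq}
aX^4-bY^2=1
\end{equation}
owes much to Ljunggren, who solved it for $(a,b)=(2,1)$ in \cite{Lj1} and
showed in \cite{Lj2} that it has at most two solutions when $a=1$. (By a
\emph{solution} we always mean one in positive integers.) Bumby \cite{Bu}
settled the case $(a,b)=(3,2)$, Chen and Voutier \cite{CV} treated $b=1$, and
Bennett and Walsh \cite{BW} treated square values of $a$. In general, the
problem is to find the squares in a recurrence sequence $V_1,V_3,V_5,\ldots$.
Togb\'e, Voutier and Walsh \cite{TVW} dealt with the terms $V_{4k+1}$. The terms
$V_{4k+3}$ remained the obstacle until Akhtari \cite{Ak} proved the following
result, conjectured by Walsh.

\begin{thm}\label{main}
For any positive integers $a$ and $b$, the number of solutions of \eqref{eq} in
positive integers is at most two.
\end{thm}

The bound is attained for $(a,b)=(k^2+k+1,\,k^2+k)$, by $(1,1)$ and
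$(2k+1,\,4k^2+4k+3)$; see \cite{BTW}. Lin and Luo, and then Walsh, have recently
solved the equations of Ljunggren and Bumby with Jacobi symbols, but at present
that method treats one equation at a time (see \cite{Wa}).

Our purpose is to give a simpler proof of Theorem \ref{main}. Like Akhtari, we
follow the method of Thue and Siegel, evaluating the classical Pad\'e
approximants to a fourth root at a point supplied by one solution in order to
exclude another (compare Evertse \cite{Ev}, Chen and Voutier \cite{CV}, and
Voutier \cite{Vo}). The simplification has two sources. The first is that we
stop short of a Thue equation. In \cite{TVW}, \cite{Ak} and \cite{Vo}, a point
on a conic is parametrized to obtain a quartic form. We attach such a point to
a \emph{pair} of solutions and use it as it stands, so that no powers of $a$ or
$b$ are lost in the estimates. The second is that this point and the
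approximants of odd order lie on opposite sides of the number being
approximated, and therefore never coincide. This replaces the second family of
approximants, the computations with ideals and the inductive gap principle of
\cite{Ak}. We also have no need of the main theorem of \cite{BTW}, of the linear
forms in logarithms behind \cite{BW}, or of the points on the curves of genus
one and two that arise in \cite{Ak} from $V_7$ and $V_{11}$.

Using only calculus and the theory of Pell's equation, we will show that
\eqref{eq} has at most two solutions with $aX^4\ge 1600$. What remains is a
finite list of equations. For these we combine our argument with older results,
which we state in Proposition \ref{old} and do not reprove.

\section{Two Classes Of Solutions}\label{classes}

Assume that \eqref{eq} has a solution. Then $a$ and $b$ are coprime and are not
both squares, so $ab$ is not a square. Consider the sets of positive real
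numbers
\begin{align*}
G&=\{\,T+U\sqrt{ab}>0 \;:\; T,U\in\mathbb{Z},\ T^2-abU^2=1\,\},\\
S&=\{\,v\sqrt a+w\sqrt b>0 \;:\; v,w\in\mathbb{Z},\ av^2-bw^2=1\,\}.
\end{align*}
By the theory of Pell's equation, $G$ is an infinite cyclic group. Inversion
changes the sign of $U$ or of $w$, and multiplying out shows that $GS\subset S$
and $SS\subset G$.

To a solution $(X,Y)$ we attach the number $\alpha=X^2\sqrt a+Y\sqrt b\in S$,
writing $\alpha_j$ for the number attached to $(X_j,Y_j)$. We call two solutions
\emph{equivalent} if $\alpha_2/\alpha_1$ is the square of an element of $G$.
Since the squares have index $2$ in $G$, there are at most two classes. The
heart of the matter is the following statement, to be proved in Section
\ref{proof}.

\begin{prop}\label{key}
If $(X_1,Y_1)$ and $(X_2,Y_2)$ are equivalent solutions of \eqref{eq} with
$X_1<X_2$, then $aX_1^4<1600$.
\end{prop}

The rest of this section is needed only for small solutions. For a positive
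integer $t$ and odd $n$, define integers $V_n$ and $W_n$ by
$$
(\sqrt{t+1}+\sqrt t\,)^n=V_n\sqrt{t+1}+W_n\sqrt t .
$$
Then $(t+1)V_n^2-tW_n^2=1$. From $V_1=1$, $V_3=4t+1$ and
$V_{n+2}=(4t+2)V_n-V_{n-2}$, we see that $V_1,V_3,V_5,\ldots$ are odd and
increasing. The next reduction is well known.

\begin{lemma}\label{red}
Suppose that $a>1$. Let $(X_0,Y_0)$ be the least solution of \eqref{eq} and put
$t=aX_0^4-1$. For every solution $(X,Y)$ there is an odd $n\ge1$ such that
$\alpha=\alpha_0^n$ and $X^2=X_0^2V_n$. In particular, $V_n$ is a square.
\end{lemma}

\begin{proof}
Squaring embeds the group $G\cup S$ in $G$, so $G\cup S$ has a generator
$\tau>1$. A common element of $S$ and $G$, added to its inverse, would give
$av^2=T^2=1+abU^2$, which is impossible for $a>1$. Hence $S$ consists of the odd
powers $\tau^k=v_k\sqrt a+w_k\sqrt b$, where $v_{-k}=v_k>0$. For odd $k$ and $l$
we have
$$
\tau^{l}+\tau^{l-2k}=2v_k\sqrt a\;\tau^{l-k},\qquad \tau^{l-k}\in G,
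$$
and so $v_l\equiv -v_{|l-2k|}\pmod{v_k}$. Induction on $k+l$ now gives
$\gcd(v_k,v_l)=v_{\gcd(k,l)}$ for positive odd $k$ and $l$.

Let $\alpha_0=\tau^k$ and $\alpha=\tau^l$. Then
$v_{\gcd(k,l)}=\gcd(X_0^2,X^2)$ is a square, and the minimality of $X_0$ forces
$k\mid l$. As $\alpha_0=\sqrt{t+1}+\sqrt t$, the lemma follows with $n=l/k$.
\end{proof}

Here are the only facts about quartic equations that we will quote.

\begin{prop}\label{old}
\leavevmode
\begin{itemize}
\item[(i)] \textup{(Togb\'e, Voutier and Walsh \cite{TVW})} If $3\le t\le1598$
and $k\ge1$, then $V_{4k+1}$ is not a square.
\item[(ii)] \textup{(Ljunggren \cite{Lj1}, Bumby \cite{Bu})} Each of
$2X^4-Y^2=1$ and $3X^4-2Y^2=1$ has exactly two solutions.
\item[(iii)] \textup{(Ljunggren \cite{Lj2})} If $D\in\{5,15,39,255,1295\}$, then
$X^4-DY^2=1$ has at most two solutions.
\end{itemize}
\end{prop}

Parts (i) and (iii) are known without the restrictions on $t$ and $D$, and
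\cite{Ak} uses (i) for unbounded $t$. For $t\ge1599$, the conclusion of (i) is a
special case of Proposition \ref{key}.

\section{Reduction To A Conic}\label{conic}

Fix equivalent solutions $(X_1,Y_1)$ and $(X_2,Y_2)$ with $X_1<X_2$, and put
$$
m_j=X_j^2\sqrt a,\qquad H=\sqrt{X_1X_2},\qquad\text{so that}\qquad m_1m_2=aH^4 .
$$
By \eqref{eq}, we may write
$$
Y_j\sqrt b+i=m_je^{i\theta_j},\qquad \sin\theta_j=\frac1{m_j},\qquad
0<\theta_2<\theta_1<\frac\pi2 .
$$

\begin{lemma}\label{gamma}
The number $\gamma=H^2e^{i(\theta_2-\theta_1)/2}$ belongs to
$\mathbb{Z}[\sqrt{-b}]$. Moreover, $H>m_1$.
\end{lemma}

\begin{proof}
The number $\alpha_j+i=m_j(1+e^{i\theta_j})$ has argument $\theta_j/2$, and
$|\alpha_j+i|^2=\alpha_j(\alpha_j+\alpha_j^{-1})=2\alpha_jm_j$. Setting
$\beta=\sqrt{\alpha_1\alpha_2}$, we thus have
$$
(\alpha_1-i)(\alpha_2+i)=2\beta\sqrt a\;\gamma .
$$
By hypothesis, $\alpha_2=\epsilon^2\alpha_1$ with $\epsilon=T+U\sqrt{ab}\in G$.
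Hence $\beta=\epsilon\alpha_1$ lies in $S$, say $\beta=v\sqrt a+w\sqrt b$, and
$$
(\alpha_1-i)(\alpha_2+i)
=\beta\bigl(\beta+\beta^{-1}-i(\epsilon-\epsilon^{-1})\bigr)
=2\beta\sqrt a\,\bigl(v-U\sqrt{-b}\,\bigr).
$$
So $\gamma=v-U\sqrt{-b}$. It follows that
$H^2-v=2H^2\sin^2\frac{\theta_1-\theta_2}{4}$ is a positive integer, whence
$H^2\theta_1^2>8$. Since $\theta_1<2\sin\theta_1=2/m_1$, we obtain $H>m_1$.
\end{proof}

The conic in question is $v^2+bU^2=(X_1X_2)^2$. For $X_1=1$, this is the
relation from which the reduction to Thue equations in \cite{TVW} begins.

\section{Pad\'e Approximation}

For $r\ge0$, put
$$
F_r(\theta)=\sum_{k=0}^r c_{r,k}\,e^{i(2k-r-1/4)\theta},\qquad
c_{r,k}=\binom{r+1/4}{k}\binom{r-1/4}{r-k}.
$$
The polynomial $\sum_k c_{r,k}z^k$ is the numerator of the classical diagonal
Pad\'e approximant to $z^{1/4}$ at $z=1$. In the trigonometric form above, both
the size and the sign of the error can be read from one differentiation formula.

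\begin{lemma}\label{pade}
If $r\ge 1$ is odd and $0<\theta<\pi$, then
$$
|F_r(\theta)|\le\frac{4^r}{2},\qquad
0<\Im F_r(\theta)\le\frac{\theta^{2r+1}}{4},\qquad
0<\arg F_r(\theta)<\frac{3\pi}{4}.
$$
\end{lemma}

\begin{proof}
The $c_{r,k}$ are positive, and by Vandermonde's identity their sum is
$\binom{2r}{r}\le 4^r/2$. This proves the first assertion.

For any $r\ge1$ and $0\le k\le r$, with the convention
$c_{r-1,-1}=c_{r-1,r}=0$, we have
$$
c_{r-1,k-1}=\frac{k(k-\frac14)}{r^2-\frac1{16}}\,c_{r,k},\qquad
c_{r-1,k}=\frac{(r-k)(r-k+\frac14)}{r^2-\frac1{16}}\,c_{r,k}.
$$
The coefficient of $e^{i(2k-r-1/4)\theta}$ in
$(e^{i\theta}-e^{-i\theta})F_{r-1}(\theta)$ is therefore
$$
c_{r-1,k-1}-c_{r-1,k}=\frac{r\,(2k-r-\frac14)}{r^2-\frac1{16}}\,c_{r,k}.
$$
In other words,
$$
F_r'(\theta)=-\kappa_r\sin\theta\,F_{r-1}(\theta),\qquad
\kappa_r=2r-\frac1{8r}.
$$
Let $f_r=(-1)^{r+1}\Im F_r$ and $g_r=\Im(e^{i\pi/4}F_r)$. The definition of
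$F_r$ shows that $f_r(0)=g_r(\pi)=0$, so
$$
f_r(\theta)=\kappa_r\int_0^\theta f_{r-1}(s)\sin s\,ds,\qquad
g_r(\theta)=\kappa_r\int_\theta^\pi g_{r-1}(s)\sin s\,ds .
$$
Starting from $f_0(\theta)=\sin\frac\theta4$ and
$g_0(\theta)=\sin\frac{\pi-\theta}{4}$, and using $0<\sin s<s$, we find by
induction that
$$
0<f_r(\theta)\le\theta^{2r+1}/4\quad\text{and}\quad g_r(\theta)>0
$$
for all $r\ge 0$ and $0<\theta<\pi$. For odd $r$, this gives the second
assertion. It also places both $F_r(\theta)$ and $e^{i\pi/4}F_r(\theta)$ in the
upper half-plane, which gives the third.
\end{proof}

\section{A Positive Integer}

We return to the two solutions of Section \ref{conic}, and write $m=m_1$. We
first clear the denominators of $F_r(\theta_1)$ in the usual way (compare
\cite{Ch} and \cite{Ak}).

\begin{lemma}\label{rho}
For $r\ge1$, the number $\rho=\frac12(-4im)^re^{i\theta_1/4}F_r(\theta_1)$
belongs to $\mathbb{Z}[\sqrt{-b}]$.
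\end{lemma}

\begin{proof}
Put
$$
\lambda=-ime^{i\theta_1}=1-Y_1\sqrt{-b},\qquad
\mu=-ime^{-i\theta_1}=-1-Y_1\sqrt{-b}.
$$
Then $2\rho=\sum_k c_{r,k}(4\lambda)^k(4\mu)^{r-k}$ is the coefficient of $z^r$
in the power series
$$
(1+4\lambda z)^{r+1/4}(1+4\mu z)^{r-1/4}
=(1+4\lambda z)^r(1+4\mu z)^r\left(1+\frac{8z}{1+4\mu z}\right)^{1/4}.
$$
For $k\ge1$, the number
$$
8^k\binom{1/4}{k}=\frac{2^k}{k!}\prod_{j=0}^{k-1}(1-4j)
$$
is an even integer. Indeed, $2^k\nmid k!$, and $\binom{1/4}{k}$ is a $p$-adic
integer for every odd prime $p$, because $1/4$ is one. Each of the three factors
of our series thus has coefficients in $\mathbb{Z}[\sqrt{-b}]$ and is congruent
to $1$ modulo $2$. Hence $2\rho\in2\,\mathbb{Z}[\sqrt{-b}]$.
\end{proof}

\begin{lemma}\label{ineq}
For every odd $r\ge1$,
$$
H(4m)^r\left(\theta_1^{2r+1}+\tfrac12\,4^r\theta_2\right)\ge4\sqrt2 .
$$
\end{lemma}

\begin{proof}
Let
$$
\Lambda=\tfrac12H(4m)^re^{i\theta_2/4}F_r(\theta_1).
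$$
Then $|\Lambda|^2=X_1X_2|\rho|^2$ and $\Lambda^2=-\rho^2\gamma$. By Lemmas
\ref{gamma} and \ref{rho},
$$
2(\Im\Lambda)^2=|\Lambda|^2-\Re(\Lambda^2)
$$
is a rational integer. Since $0<\arg F_r(\theta_1)<3\pi/4$ and
$0<\theta_2/4<\pi/4$, we have $\Im\Lambda>0$, and consequently
$\Im\Lambda\ge1/\sqrt2$. On the other hand, Lemma \ref{pade} gives
$$
\Im\bigl(e^{i\theta_2/4}F_r(\theta_1)\bigr)
\le\Im F_r(\theta_1)+\frac{\theta_2}{4}\,|F_r(\theta_1)|
\le\frac14\left(\theta_1^{2r+1}+\tfrac12\,4^r\theta_2\right).
$$
The lemma follows on comparing the two bounds.
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $aX_1^4\ge1600$, that is, $m\ge40$. Then
$$
\theta_j<\tan\theta_j=\frac1{\sqrt{m_j^2-1}}<\frac{1.001}{m_j},
\qquad\text{and}\qquad \frac1{m_2}=\frac{m}{aH^4}\le\frac m{H^4}.
$$
Put $E=m/4.1$ and $Q=16m$. Since $4\cdot1.001^2<4.1$ and $4\sqrt2/1.001>5.6$,
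Lemma \ref{ineq} yields
\begin{equation}\label{last}
\frac{H}{mE^r}+\frac{mQ^r}{2H^3}>5.6
\end{equation}
for every odd $r\ge1$. As $E>1$, there is a least odd $r\ge1$ with
$H\le4mE^r$. For this $r$, the first term in \eqref{last} is at most $4$.

If $r=1$, then $H>m$ shows that the second term is less than $8/m\le0.2$. If
$r\ge3$, then $H>4mE^{r-2}$. Since $Q/E=65.6$ and $Q/E^3<1103/m^2<1$, we obtain
$$
\frac{mQ^r}{2H^3}<\frac{(Q/E)^3}{128\,m^2}\left(\frac{Q}{E^3}\right)^{r-3}
\le\frac{65.6^3}{128\cdot1600}<1.4 .
$$
In both cases, \eqref{last} is contradicted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{eq} has three solutions, with $X_0<X_1<X_2$, where
$(X_0,Y_0)$ is the least solution. Two of them are equivalent, so Proposition
\ref{key} implies that $aX_0^4<1600$.

If $a=1$, then $2\le X_0\le6$, and $bY_0^2$ is one of $15$, $80$, $255$, $624$
and $1295$. Thus $b=Ds^2$ with $s$ a positive integer and $D$ as in Proposition
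\ref{old}(iii). The three pairs $(X_j,sY_j)$ contradict that statement.

If $a>1$, put $t=aX_0^4-1\le1598$. By Lemma \ref{red}, we have
$\alpha_1=\alpha_0^{n_1}$ and $\alpha_2=\alpha_0^{n_2}$, where $1<n_1<n_2$ are
odd and $V_{n_1}$ and $V_{n_2}$ are squares. The equation $(t+1)X^4-tY^2=1$ then
has three solutions, so $t\ge3$ by Proposition \ref{old}(ii), and
$n_1\equiv n_2\equiv3\pmod4$ by Proposition \ref{old}(i). As $\alpha_0^2\in G$,
it follows that $(X_1,Y_1)$ and $(X_2,Y_2)$ are equivalent. But $V_{n_1}$ is an
odd square with $V_{n_1}\ge4t+1\ge13$, so that $V_{n_1}\ge25$ and
$$
aX_1^4=(t+1)V_{n_1}^2\ge4\cdot25^2>1600 .
$$
This contradicts Proposition \ref{key}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} S. Akhtari, The Diophantine equation $aX^4-bY^2=1$,
\emph{J. Reine Angew. Math.} \textbf{630} (2009), 33--57; arXiv:0903.1742.

\bibitem{BTW} M. A. Bennett, A. Togb\'e and P. G. Walsh, A generalization of a
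theorem of Bumby on quartic Diophantine equations,
\emph{Int. J. Number Theory} \textbf{2} (2006), 195--206.

\bibitem{BW} M. A. Bennett and P. G. Walsh, The Diophantine equation
$b^2X^4-dY^2=1$, \emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 3481--3491.

\bibitem{Bu} R. T. Bumby, The Diophantine equation $3x^4-2y^2=1$,
\emph{Math. Scand.} \textbf{21} (1967), 144--148.

\bibitem{CV} J. H. Chen and P. M. Voutier, Complete solution of the Diophantine
equation $X^2+1=dY^4$ and a related family of quartic Thue equations,
\emph{J. Number Theory} \textbf{62} (1997), 71--99.

\bibitem{Ch} G. V. Chudnovsky, On the method of Thue--Siegel,
\emph{Ann. of Math.} (2) \textbf{117} (1983), 325--382.

\bibitem{Ev} J.-H. Evertse, On the representation of integers by binary cubic
forms of positive discriminant, \emph{Invent. Math.} \textbf{73} (1983),
117--138.

\bibitem{Lj1} W. Ljunggren, Zur Theorie der Gleichung $x^2+1=Dy^4$,
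\emph{Avh. Norske Vid. Akad. Oslo} I (1942), no. 5.

\bibitem{Lj2} W. Ljunggren, \"Uber die Gleichung $x^4-Dy^2=1$,
\emph{Arch. Math. Naturvid.} \textbf{45} (1942), no. 5, 61--70.

\bibitem{TVW} A. Togb\'e, P. M. Voutier and P. G. Walsh, Solving a family of
Thue equations with an application to the equation $x^2-Dy^4=1$,
\emph{Acta Arith.} \textbf{120} (2005), 39--58.

\bibitem{Vo} P. M. Voutier, Bounds on the number of squares in recurrence
sequences, arXiv:2401.01293.

\bibitem{Wa} P. G. Walsh, On an elementary method for solving $Ax^4-By^2=1$,
arXiv:2603.05809.

\end{thebibliography}

\end{document}
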